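\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}

\newcommand{\R}{{\bf R}}
\newcommand{\qss}{{\bf QI}_m}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Hom}{\operatorname{Hom}}
\numberwithin{equation}{section}

\begin{document}
\title[Explicit bases for the $m$-quasiinvariants]
{Explicit bases for the $m$-quasiinvariants of $S_n$ in every shape,
and of every finite Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2007, Bandlow and Musiker \cite{BM} found a basis of integrals for the
isotypic component $[n-1,1]$ of the $m$-quasiinvariants of $S_n$, and
Tsuchida \cite{Ts} extended it to hook shapes. In this paper we give a basis
of iterated integrals for every shape and every $m$, which reduces to that of
Bandlow and Musiker for $[n-1,1]$. We compute the action of the
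Calogero--Moser operator $L_m$ on these integrals, and show that after an
explicit correction $L_m$ preserves their span. We also give a closed formula
for a basis of the quasiinvariants of any finite Coxeter group, with arbitrary
multiplicities.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $S_n$ permute the variables of $\R=\mathbb R[x_1,\dots,x_n]$, and let
$\Lambda$ be the ring of symmetric polynomials. Then $\R$ is a free
$\Lambda$-module of rank $n!$. Many bases are known, and one of them, the
higher Specht polynomials of Ariki, Terasoma and Yamada \cite{ATY}, is
compatible with the decomposition into irreducible representations.

The $m$-quasiinvariants of Chalykh, Feigin and Veselov \cite{CV,FeV} form the
ring
\[
 \qss=\{Q\in\R : (x_i-x_j)^{2m+1}\text{ divides }(1-(i,j))Q
 \text{ for all }i<j\}.
\]
The same definition makes sense for any finite Coxeter group. Etingof and
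Ginzburg \cite{EG} proved that $\qss$ is free over $\Lambda$, and the degrees
of a basis come from the work of Felder and Veselov \cite{FV1}. The problem
addressed here is to write a basis down.

We have $\qss=\bigoplus_T\gamma_T\qss$, where $T$ runs over the standard
tableaux and $\gamma_T$ is Young's idempotent. Put
$P(t)=\prod_{i=1}^n(t-x_i)$. If $T$ has shape $[n-1,1]$ and $j$ in its second
row, Bandlow and Musiker \cite{BM} showed that the integrals
\begin{equation}\label{eq:BM}
 \int_{x_1}^{x_j}t^bP(t)^m\,dt,\qquad 0\le b\le n-2,
\end{equation}
form a basis of $\gamma_T\qss$. They asked for bases of further components,
preferably respected by the operator $L_m$ defined below. Tsuchida \cite{Ts}
treated all hook shapes with determinants of such integrals. Outside type $A$,
complete bases are known for the dihedral groups \cite{FeV,Fe} (see also
\cite{Wa}), and the component of the reflection representation is understood
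through multiarrangements \cite{AEFY,FWY}. We know of no published basis for
the shapes that are not hooks, or for the whole ring when the group is
irreducible of rank at least three.

Our first result covers every shape. Throughout we write $c=m+1$, and $\Delta$
denotes the Vandermonde product. A \emph{tabloid} of shape $\lambda$ is a
function $r$ on $\{1,\dots,n\}$ which takes each value $s$ exactly $\lambda_s$
times. A tableau $T$ gives the tabloid $r_T$ recording the row of each entry.
Let $T^-$ be $T$ without its first (longest) row, and let $I$ be the set of
entries of $T^-$. For $a\in I$ let $a'$ be the entry preceding $a$ in its
column of $T$. Let $\Omega_T\subset\mathbb R^n$ be the chamber in which the
$x_i$ increase when $T$ is read column by column, each column starting in the
first row. For $x\in\Omega_T$ put $B_T=\prod_{a\in I}[x_{a'},x_a]$. We set
$\psi_T=1$ if $T$ has one row, and otherwise
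\begin{equation}\label{eq:psi}
 \psi_T(x;r)=\sum_{\iota}\int_{B_T}
 \frac{\psi_{T^-}(t;r\circ\iota-1)}{\Delta(t)^{2c}}
 \prod_{a\in I}\frac{P(t_a)^c}{t_a-x_{\iota(a)}}\,dt,
\end{equation}
where $t=(t_a)_{a\in I}$ and $\iota$ runs over the bijections
$I\to\{i:r(i)>1\}$. For a standard tableau $S$ of the same shape, with column
group $C(S)$, put
\[
 a_i(S)=\#\{j<i: r_S(j+1)\le r_S(j)\}
\]
and
\begin{equation}\label{eq:Q}
 Q_T^{S,m}=\frac1{\Delta(x)}\sum_{\sigma\in S_n}\sum_{\pi\in C(S)}
 \sgn(\sigma\pi)\,\sigma\bigl(x^{a(S)}\bigr)\,\psi_T(x;\sigma\pi r_S).
\end{equation}

\begin{Thm}\label{Thm:Basis}
Let $m\ge0$, let $\lambda$ be any partition of $n$, and let $T$ be a standard
tableau of shape $\lambda$. The $Q_T^{S,m}$ are homogeneous polynomials with
rational coefficients. As $S$ runs over the standard tableaux of shape
$\lambda$, they form a $\Lambda$-basis of $\gamma_T\qss$.
\end{Thm}

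In particular their classes are a basis of
$\gamma_T(\qss/\langle e_1,\dots,e_n\rangle)$, over $\mathbb Q$ as well as over
$\mathbb R$. Theorem~\ref{Thm:Basis} is proved in section~\ref{Sec:Basis}. In
section~\ref{Sec:Explicit} we show that it returns \eqref{eq:BM} up to scalars,
and Tsuchida's basis up to a constant triangular matrix.

In section~\ref{Sec:Lm} we compute the action on our integrals of
\[
 L_m=\sum_i\partial_i^2-2m\sum_{i<j}\frac{1}{x_i-x_j}(\partial_i-\partial_j).
\]
We then show that the basis can be made to respect this operator.

\begin{Thm}\label{Thm:Lm}
Let $(A_{S,S'})$ be any real matrix with $A_{S,S'}=0$ unless
$|a(S')|=|a(S)|-2$. There is a unique family
$\widetilde Q_T^{S,m}\in\gamma_T\qss$ such that
\[
 \widetilde Q_T^{S,m}\equiv Q_T^{S,m}\pmod{e_1^2},\qquad
 L_m\widetilde Q_T^{S,m}=\sum_{S'}A_{S,S'}\widetilde Q_T^{S',m}.
\]
It is given by \eqref{eq:correction}, and it is a homogeneous $\Lambda$-basis
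of $\gamma_T\qss$.
\end{Thm}

Thus $L_m$ can be made to act by a matrix that does not depend on $m$.
Finally, in section~\ref{Sec:Coxeter} we remove the restriction to $S_n$.

\begin{Thm}\label{Thm:Coxeter}
Let $W$ be any finite Coxeter group, $m$ any multiplicity function, and $\Delta$
the product of the positive roots. With the polynomials $\Psi_w$ given by the
closed formula \eqref{eq:Psi}, the map
\[
 \Theta(F)=\frac1\Delta\sum_{w\in W}\sgn(w)\,\Psi_w\cdot wF
\]
is an isomorphism, over the invariants, from the polynomial ring onto $\qss$.
Hence it carries every basis of the polynomial ring to a basis of $\qss$.
\end{Thm}

The proofs go through the Knizhnik--Zamolodchikov (KZ) equation, and several
ingredients are borrowed. The relevance of this equation was shown in
\cite{FV1}, and our Proposition~\ref{Prop:Char} is a version of the description
of quasiinvariants by standard modules due to Berest and Chalykh \cite{BC}.
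The integrand in \eqref{eq:psi} is that of Matsuo \cite{Ma} and Schechtman and
Varchenko \cite{SV}. Felder and Veselov used it, with the opposite exponents,
to solve the KZ equation for $S_n$ by iterated residues \cite{FV2}, and gave
related integrals for the Baker--Akhiezer function \cite{FV3}. A basis for
$S_n$ in terms of residues could be assembled from \cite{FV2,BC,ATY}. Our
construction uses real boxes built from the columns of $T$, and works at the
parameter $m+1$; this is what makes it an extension of \eqref{eq:BM}. Formula
\eqref{eq:Psi} is based on a group algebra version of Berest's formula for the
Baker--Akhiezer function \cite{Be}, and its proof adapts the argument for that
formula in \cite{CFV}.

\section{Definitions and Notation}

Let $W$ be a finite reflection group on a Euclidean space $V$. We write $\R$
for the polynomial functions on $V$ and $\Lambda$ for the invariants. Each
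positive root $\alpha$ gives a linear form $\alpha(x)=(\alpha,x)$ and a
reflection $s_\alpha$. Sums and products over $\alpha$ run over the positive
roots, and $\Delta=\prod_\alpha\alpha(x)$. A multiplicity function consists of
integers $m_\alpha\ge0$ that agree on conjugate reflections. We put
$c_\alpha=m_\alpha+1$ and
\[
 \qss=\{Q\in\R:\alpha^{2m_\alpha+1}\text{ divides }(1-s_\alpha)Q
 \text{ for all }\alpha\}.
\]
Recall that every complex representation of $W$ is defined over $\mathbb R$.

Let $\tau$ be a finite dimensional $W$-module with an invariant inner product
$\langle\,,\rangle$, and let $\tau_\alpha^\pm$ be the $\pm1$ eigenspaces of
$s_\alpha$. For a function $f$ with values in $\tau$, we write $\bar wf$ for the
action of $w$ on the values alone, and $(wf)(x)=\bar wf(w^{-1}x)$. We set
\[
 \Alt(\tau)=\{H\in\R\otimes\tau: wH=\sgn(w)H\text{ for all }w\in W\}.
\]

For $W=S_n$ we use the following notation. Tableaux have distinct entries.
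\begin{align*}
 ST(\lambda)&=\text{the set of standard tableaux of shape }\lambda,\\
 V_T&=\text{the product of the Vandermonde determinants of the columns of }T,\\
 M^\lambda&=\text{the module with the tabloids as orthonormal basis, }
   \sigma r=r\circ\sigma^{-1},\\
 v_T&=\textstyle\sum_{\pi\in C(T)}\sgn(\pi)\,\pi r_T,\\
 S^\lambda&=\text{the Specht module, spanned by the }v_T,\\
 \kappa(\lambda)&=\textstyle\binom n2-\sum_{(i,j)\in\lambda}(j-i).
\end{align*}
We need some standard facts \cite{JK}. The complement of $S^\lambda$ in
$M^\lambda$ is a sum of modules $S^\nu$ with $\nu$ strictly dominating
$\lambda$, and for these $\kappa(\nu)<\kappa(\lambda)$. The element
$\sum_{i<j}(1-(i,j))$ acts on $S^\lambda$ by $\kappa(\lambda)$. The idempotent
$\gamma_T$ is a multiple of the column antisymmetrizer times the row
symmetrizer. Its image in any module consists of the $C(T)$-antisymmetric
vectors of the isotypic component $\lambda$, and $\gamma_TS^\lambda$ is a line.

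\section{Useful Facts About the KZ Equation}

The KZ equation for a function $\psi$ with values in $\tau$ is
\begin{equation}\label{eq:KZ}
 \partial_\eta\psi=\sum_\alpha c_\alpha\frac{(\alpha,\eta)}{\alpha(x)}
 (1-\bar s_\alpha)\psi\qquad(\eta\in V).
\end{equation}
We quote the following result of Opdam \cite{Op} and Felder and Veselov; see
\cite[\S3]{FV1} and \cite[Theorem 3.1]{FV2}. The last two references have
$1+s_\alpha$ in place of $1-s_\alpha$, which amounts to tensoring with the sign
character.

\begin{Prop}\label{Prop:KZ}
Every local solution of \eqref{eq:KZ} is a polynomial. The solutions form a
$W$-module $K(\tau)$ of dimension $\dim\tau$. For $W=S_n$ we have
$K(S^\lambda)\cong S^\lambda$.
\end{Prop}

If $\tau$ is irreducible, Euler's identity shows that the elements of $K(\tau)$
are homogeneous of degree
\[
 d(\tau)=\sum_\alpha 2c_\alpha\frac{\dim\tau_\alpha^-}{\dim\tau}.
\]
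In particular $d(S^\lambda)=c\,\kappa(\lambda)$.

\begin{Lem}\label{Lem:Local}
For any $\tau$ the following hold.
\begin{enumerate}
\item A solution $\psi$ vanishes on the hyperplane $\alpha=0$ if and only if
$s_\alpha\psi=-\psi$, and then $\alpha^{2c_\alpha}$ divides $\psi$.
\item The determinant of a basis of $K(\tau)$ is a nonzero constant times
$\prod_\alpha\alpha^{2c_\alpha\dim\tau_\alpha^-}$.
\item $\dim K(\tau)_\alpha^-=\dim\tau_\alpha^-$.
\end{enumerate}
\end{Lem}

\begin{proof}
Write a nonzero solution as $\psi=\alpha^kZ$ with $Z$ not divisible by $\alpha$.
The leading term of \eqref{eq:KZ} gives $kZ=c_\alpha(1-\bar s_\alpha)Z$ on the
hyperplane. So either $k=0$ and $\bar s_\alpha Z=Z$ there, or $k=2c_\alpha$ and
$\bar s_\alpha Z=-Z$ there. As $k$ is even, $s_\alpha\psi=\psi$ forces the first
case and $s_\alpha\psi=-\psi$ forces the second. Splitting $\psi$ into
eigenvectors gives (1). Part (2) is Liouville's formula.

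By (1) and (2), $\dim K(\tau)_\alpha^-\le\dim\tau_\alpha^-$. Let $x_0$ lie on
$\alpha=0$ and on no other reflecting hyperplane. The equations \eqref{eq:KZ}
with $\eta\perp\alpha$ are nonsingular at $x_0$, so a solution that vanishes at
$x_0$ vanishes on the hyperplane. Evaluation at $x_0$ therefore embeds
$K(\tau)_\alpha^+$ in $\tau_\alpha^+$. Since $\dim K(\tau)=\dim\tau$, part (3)
follows.
\end{proof}

\section{A Characterization of the Quasiinvariants}

The next statement reduces our problem to finding a basis of $\Alt(\tau)$, which
does not involve $m$, and one generator of the module $K(\tau)$. It is a variant
of the results of \cite{BC}, and we give a direct proof.

\begin{Prop}\label{Prop:Char}
Sending $H$ to the map $\psi\mapsto\langle H,\psi\rangle/\Delta$ is an
isomorphism of $\Lambda$-modules
\[
 \Alt(\tau)\longrightarrow\Hom_W(K(\tau),\qss).
\]
\end{Prop}

\begin{proof}
For $H\in\Alt(\tau)$ we have
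$w\langle H,\psi\rangle=\sgn(w)\langle H,w\psi\rangle$. Fix $\alpha$ and split
$\psi=\psi^++\psi^-$ into eigenvectors of $s_\alpha$. Then
$\langle H,\psi^+\rangle$ changes sign under $s_\alpha$, so it is divisible by
$\alpha$. By Lemma~\ref{Lem:Local}, $\langle H,\psi^-\rangle$ is divisible by
$\alpha^{2m_\alpha+2}$. As this holds for all $\alpha$, the quotient
$Q=\langle H,\psi\rangle/\Delta$ is a polynomial, and
$(1-s_\alpha)Q=2\langle H,\psi^-\rangle/\Delta$ is divisible by
$\alpha^{2m_\alpha+1}$. So the map is well defined.

Now let $G\in\Hom_W(K(\tau),\qss)$. By Lemma~\ref{Lem:Local}(2), the linear
equations
\[
 \langle H,\psi\rangle=\Delta\,G(\psi)\qquad(\psi\in K(\tau))
\]
have a unique rational solution $H$, and its poles lie on reflecting
hyperplanes. Uniqueness gives $wH=\sgn(w)H$. Fix $\alpha$ and let $\psi$ run
over a basis of eigenvectors of $s_\alpha$. When $s_\alpha\psi=-\psi$, the
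polynomial $G(\psi)=\frac12(1-s_\alpha)G(\psi)$ is divisible by
$\alpha^{2m_\alpha+1}$, so both $\psi$ and $\Delta G(\psi)$ may be divided by
$\alpha^{2c_\alpha}$. By parts (2) and (3) of Lemma~\ref{Lem:Local}, the
resulting polynomial system has determinant prime to $\alpha$. Hence $H$ has no
poles.
\end{proof}

\section{A Basis For Every Isotypic Component}\label{Sec:Basis}

Until section~\ref{Sec:Coxeter} we take $W=S_n$. Let $T$ have shape $\lambda$,
and put $k=|I|=n-\lambda_1$. We regard $\psi_T$ as the function
$\sum_r\psi_T(x;r)\,r$ with values in $M^\lambda$.

\begin{Prop}\label{Prop:psi}
The function $\psi_T$ is a polynomial with rational coefficients. It lies in
$\gamma_TK(S^\lambda)$ and is divisible by $V_T^{2c}$.
\end{Prop}

\begin{proof}
We use induction on the number of rows, the case of one row being clear. By
induction, the denominator of $\phi=\psi_{T^-}/\Delta(t)^{2c}$ involves only
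differences $t_a-t_b$ with $a,b$ in different columns. So the integrand of
\eqref{eq:psi} is smooth on the closed box $B_T$. The KZ equation for
$\psi_{T^-}$ becomes
\begin{equation}\label{eq:phi}
 \frac{\partial\phi(t;u)}{\partial t_a}
 =-c\sum_{b\ne a}\frac{\phi(t;u)+\phi(t;(a,b)u)}{t_a-t_b}.
\end{equation}

We first show that $\psi_T$ satisfies \eqref{eq:KZ}. Fix $r$ and $j$, and write
the integrand as $h_\iota=\phi_\iota\,\Pi\,\omega_\iota$, where
\[
 \phi_\iota=\phi(t;r\circ\iota-1),\qquad \Pi=\prod_aP(t_a)^c,\qquad
 \omega_\iota=\prod_a(t_a-x_{\iota(a)})^{-1}.
\]
Let $\mathfrak d_\iota=\partial/\partial x_j$ if $r(j)=1$, and let
$\mathfrak d_\iota=\partial/\partial x_j+\partial/\partial t_a$ if $j=\iota(a)$.
Consider a face $t_b=x_l$ of $B_T$. If $l=\iota(b)$ then
$\mathfrak d_\iota(t_b-x_l)=0$, and if $l\ne\iota(b)$ then $h_\iota$ vanishes on
the face. Hence no boundary terms arise, and
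$\partial_j\int h_\iota=\int\mathfrak d_\iota h_\iota$. The bijections that
belong to the tabloid $(j,l)r$ are the $(j,l)\iota$, and they carry the same
factors $\phi_\iota$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
 \sum_\iota\frac{\mathfrak d_\iota h_\iota}{c\,\Pi}
 =\sum_\iota\phi_\iota\sum_{l\ne j}
 \frac{\omega_\iota-\omega_{(j,l)\iota}}{x_j-x_l}.
\end{equation}

If $r(j)=1$, the summand on the left is
$-\phi_\iota\sum_b\omega_\iota/(t_b-x_j)$. Its term $b$ equals the term
$l=\iota(b)$ on the right, and the terms with $r(l)=1$ on the right vanish.

If $j=\iota(a)$, then by \eqref{eq:phi} the summand on the left is
\[
 \phi_\iota\omega_\iota\Bigl(\sum_{l\ne j}\frac1{t_a-x_l}
 -\sum_{b\ne a}\frac1{t_b-x_j}\Bigr)
 -\sum_{b\ne a}\frac{(\phi_\iota+\phi_{\iota\circ(a,b)})\,\omega_\iota}{t_a-t_b}.
\]
When $r(l)=1$, the term $\phi_\iota\omega_\iota/(t_a-x_l)$ equals the term $l$
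on the right of \eqref{eq:goal}. Now fix $l\neq j$ with $r(l)>1$, and write
$l=\iota(b)$ and $\iota'=(j,l)\iota=\iota\circ(a,b)$. After summing over $\iota$,
the coefficient of $\phi_\iota$ in the terms belonging to $l$ is
\begin{equation}\label{eq:pair}
 \omega_\iota\Bigl(\frac1{t_a-x_l}-\frac1{t_b-x_j}\Bigr)
 -\frac{\omega_\iota-\omega_{\iota'}}{t_a-t_b}.
\end{equation}
Put $\omega=\omega_\iota/((t_a-x_l)(t_b-x_j))$. Then
$\omega_\iota-\omega_{\iota'}=(t_b-t_a)(x_j-x_l)\omega$, so \eqref{eq:pair} equals
\[
 (t_b-x_j-t_a+x_l)\omega+(x_j-x_l)\omega=(t_b-t_a)\omega
 =\frac{\omega_\iota-\omega_{\iota'}}{x_j-x_l}.
\]
This proves \eqref{eq:goal}. By Proposition~\ref{Prop:KZ}, $\psi_T$ is a
polynomial.

If $\lambda^-$ is the shape of $T^-$, then \eqref{eq:psi} is homogeneous of
degree $c\kappa(\lambda^-)+ck(n-k+1)=c\kappa(\lambda)$. Solutions with values in
the other summands of $M^\lambda$ have smaller degree, so
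$\psi_T\in K(S^\lambda)$. As $x$ approaches a generic point of the wall
$x_{a'}=x_a$ of $\Omega_T$, the integrand stays bounded and the volume of $B_T$
tends to zero. By Lemma~\ref{Lem:Local}(1), $(a',a)\psi_T=-\psi_T$. These
transpositions generate $C(T)$. So $\psi_T\in\gamma_TK(S^\lambda)$, and the same
lemma shows that $V_T^{2c}$ divides $\psi_T$.

It remains to prove rationality. Let $y\in\mathbb Q^n$ be constant on each
column and increase from column to column, and let $u\in\mathbb Q^n\cap\Omega_T$.
For small $\varepsilon>0$ substitute $x=y+\varepsilon u$ and
$t_a=y_a+\varepsilon v_a$ in \eqref{eq:psi}. The integrand becomes a convergent
power series in $\varepsilon$ with coefficients in $\mathbb Q[v]$. So the
polynomial $\psi_T(y+\varepsilon u)$ in $\varepsilon$ has rational coefficients.
Setting $\varepsilon=1$, we see that $\psi_T$ takes rational values on a Zariski
dense set of rational points, which suffices.
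\end{proof}

For $F\in\R$ and $v\in M^\lambda$ we define
\[
 H(F,v)=\sum_{\sigma\in S_n}\sgn(\sigma)\,\sigma F\otimes\sigma v,\qquad
 Q_T(F,v)=\frac{\langle H(F,v),\psi_T\rangle}{\Delta}.
\]
Thus $Q_T^{S,m}=Q_T(x^{a(S)},v_S)$. By Propositions~\ref{Prop:Char}
and~\ref{Prop:psi}, every $Q_T(F,v)$ lies in $\gamma_T\qss$.

We do not yet know that $\psi_T\ne0$. This will follow from a recursion which
also explains the connection with \eqref{eq:BM}. If the first row of $T$ is
$i_1,\dots,i_{n-k}$, put $X_T=x_{i_1}^0x_{i_2}^1\cdots x_{i_{n-k}}^{n-k-1}$.

\begin{Lem}\label{Lem:Rec}
Let $r$ be a tabloid with the same first row as $T$, and let $r'=r|_I-1$. Let
$G$ be a polynomial in $(x_a)_{a\in I}$ of degree at most $n-k$ in each variable.
Then, with a sign depending only on $T$,
\[
 Q_T(GX_T,r)=\pm\int_{B_T}\frac{Q_{T^-}(G,r')(t)}{\Delta(t)^{2m}}
 \prod_{a\in I}P(t_a)^m\,dt .
\]
Moreover $\psi_T\ne0$.
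\end{Lem}

\begin{proof}
Group the $\sigma\in S_n$ by their restriction $\rho$ to $I$, and put
$x_\rho=(x_{\rho(a)})_{a\in I}$. The Vandermonde formula gives
\[
 \frac1{\Delta(x)}\sum_{\sigma|_I=\rho}\sgn(\sigma)\,\sigma X_T
 =\pm\frac{\Delta(x_\rho)}{\prod_aP'(x_{\rho(a)})}.
\]
The bijections occurring in $\psi_T(x;\sigma r)$ are $\iota=\rho\pi^{-1}$ with
$\pi\in S_I$. So $Q_T(GX_T,r)$ equals
\[
 \pm\sum_{\pi}\int_{B_T}\frac{\psi_{T^-}(t;\pi r')}{\Delta(t)^{2c}}
 \Bigl[\sum_\rho(G\Delta)(x_\rho)\prod_a
 \frac{P(t_{\pi(a)})}{(t_{\pi(a)}-x_{\rho(a)})P'(x_{\rho(a)})}\Bigr]
 \prod_aP(t_a)^m\,dt.
\]
We may let $\rho$ run over all maps $I\to\{1,\dots,n\}$, because
$\Delta(x_\rho)=0$ unless $\rho$ is injective. The polynomial $G\Delta$ has degree
less than $n$ in each variable. By Lagrange interpolation the bracket equals
$\sgn(\pi)\Delta(t)(\pi G)(t)$, and summing over $\pi$ gives the formula.

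Now take $r=r_T$ and $G=X_{T^-}X_{T^{--}}\cdots$. We claim that $Q_T(GX_T,r)$ has
no zero on $\Omega_T$. For one row it equals $\pm1$. In general the interior of
$B_T$ lies in $\Omega_{T^-}$, so by induction the integrand above has no zero
there, and hence has constant sign. This proves the claim, and so $\psi_T\neq0$.
\end{proof}

The last ingredient is the basis theorem of \cite{ATY} for the transposed shape.
We include a proof in the form that we need.

\begin{Lem}\label{Lem:ATY}
The elements $H_S=H(x^{a(S)},v_S)$, for $S\in ST(\lambda)$, form a
$\Lambda$-basis of $\Alt(S^\lambda)$.
\end{Lem}

\begin{proof}
The sequence $a(S)$ is weakly increasing. Call its level sets \emph{blocks}, and
let $W_S$ be the group preserving each block. On each block $r_S$ is strictly
increasing. In the lexicographic order with $x_n>\dots>x_1$, the leading term of
$H_S$ is $x^{a(S)}\otimes u_S$, where
\[
 u_S=\sum_{\sigma\in W_S}\sum_{\pi\in C(S)}\sgn(\sigma\pi)\,\sigma\pi r_S .
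\]

Order the tabloids lexicographically by the words $r(1)\cdots r(n)$. We claim
that $\sigma\pi r_S\ge r_S$, with equality only if $\sigma\pi=1$. Suppose that the
two words agree before a block $B$ and that $\pi$ preserves the earlier blocks.
In each column of $S$ the entries of the earlier blocks come first, followed by
those of $B$. So the values of $\pi r_S$ on $B$, once sorted, are termwise at
least those of $r_S$, with equality only if $\pi$ preserves $B$. The word
$\sigma\pi r_S|_B$ is a rearrangement of these values. It is therefore at least
$r_S|_B$, and equality forces $\pi$ to preserve $B$. The inequality follows by
induction on the blocks. In the case of equality, $\sigma\pi$ lies in $W_S$ and
fixes $r_S$, so $\sigma\pi=1$. This proves the claim. Thus $r_S$ is the least
tabloid occurring in $u_S$. The $u_S$ are then independent, and $\det(H_S)\ne0$.

Let $f^+$ be the dimension of the space fixed by a transposition in $S^\lambda$.
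The components along that space of an element of $\Alt(S^\lambda)$ are
antisymmetric in the two variables concerned. So the determinant of any
$\dim S^\lambda$ elements of $\Alt(S^\lambda)$ is divisible by $\Delta^{f^+}$.

In Young's seminormal form, $(j,j+1)$ acts by $1$ on the tableaux with $j,j+1$ in
one row and by $-1$ on those with $j,j+1$ in one column. It has eigenvalues $1$
and $-1$ on each remaining pair $\{S,(j,j+1)S\}$. Hence exactly $f^+$ tableaux
satisfy $r_S(j+1)\le r_S(j)$, and
\[
 \deg\det(H_S)=\sum_S|a(S)|=f^+\sum_{j=1}^{n-1}(n-j)=f^+\binom n2 .
\]
So $\det(H_S)$ is a nonzero constant times $\Delta^{f^+}$. By Cramer's rule, each
element of $\Alt(S^\lambda)$ is a unique combination of the $H_S$ with polynomial
coefficients. By uniqueness these coefficients are symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Basis}]
We have $K(S^\lambda)\cong S^\lambda$, and $\psi_T$ spans the line
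$\gamma_TK(S^\lambda)$ by Proposition~\ref{Prop:psi} and Lemma~\ref{Lem:Rec}. So
evaluation at $\psi_T$ identifies $\Hom_{S_n}(K(S^\lambda),\qss)$ with
$\gamma_T\qss$. By Proposition~\ref{Prop:Char}, the map
$H\mapsto\langle H,\psi_T\rangle/\Delta$ is then an isomorphism of
$\Lambda$-modules from $\Alt(S^\lambda)$ to $\gamma_T\qss$. It sends the basis
$H_S$ to the $Q_T^{S,m}$. By Proposition~\ref{Prop:psi} these have rational
coefficients and are homogeneous of degree
$|a(S)|+(m+1)\kappa(\lambda)-\binom n2$.
\end{proof}

\section{A More Explicit Description For Hooks and For $[2,2]$}
\label{Sec:Explicit}

Let $\lambda=[n-k,1^k]$ with $k\ge1$, and let $S\in ST(\lambda)$. The exponents
$a_i(S)$ along the first row are $0,1,\dots,n-k-1$. The other $k$ exponents form
a partition $b$, and $S\mapsto b$ is a bijection onto the partitions that fit in
a $k\times(n-k-1)$ rectangle. Let $\mu_b$ be the monomial symmetric polynomial in
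$k$ variables.

\begin{Prop}
Up to a nonzero scalar,
\[
 Q_T^{S,m}=\int_{B_T}\Delta(t)\,\mu_b(t)\prod_{a\in I}P(t_a)^m\,dt.
\]
\end{Prop}

\begin{proof}
Since $Q_T(\sigma F,\sigma v)=\sgn(\sigma)Q_T(F,v)$, we have
\begin{equation}\label{eq:colsum}
 Q_T^{S,m}=\sum_{\pi\in C(S)}Q_T(\pi x^{a(S)},r_S),
\end{equation}
and a term vanishes if two variables in one row of $S$ have the same exponent. So
only the terms in which the corner has exponent $0$ survive. After relabeling,
their sum is a nonzero multiple of $Q_T(\mu_bX_T,r_T)$. Now
$Q_{T^-}(\mu_b,r')=\mu_bQ_{T^-}(1,r')$. The last factor is an antisymmetric
$m$-quasiinvariant of degree $(2m+1)\binom k2$, and it is nonzero by the proof of
Lemma~\ref{Lem:Rec}. It is thus a multiple of $\Delta(t)^{2m+1}$, and
Lemma~\ref{Lem:Rec} gives the result.
\end{proof}

For $k=1$ this is \eqref{eq:BM}. Tsuchida's determinants are the same integrals
with Schur polynomials in place of the $\mu_b$. So his basis and ours are related
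by scalars and the Kostka matrix.

The smallest shape that is not a hook is $[2,2]$. Let $T$ have columns $\{1,2\}$
and $\{3,4\}$. The two exponent vectors are $(0,0,1,1)$ and $(0,1,1,2)$. For the
first, the four terms of \eqref{eq:colsum} are equal. For the second, two terms
vanish, and the other two are equal because the vectors of $S^{[2,2]}$ are
unchanged when the two rows of every tabloid are exchanged. By
Lemma~\ref{Lem:Rec} our basis is, up to scalars,
\[
 \int_{x_1}^{x_2}\!\!\int_{x_3}^{x_4}(tu)^b\,
 \frac{P(t)^mP(u)^m}{(t-u)^{2m}}\,du\,dt,\qquad b=0,1.
\]

\section{The Action of $L_m$}\label{Sec:Lm}

Write $x_{ij}=x_i-x_j$, $s_{ij}=(i,j)$ and $\nabla^2=\sum_i\partial_i^2$. Let
\[
 E_{ij}=\frac1{x_{ij}}(\partial_i-\partial_j)-\frac1{x_{ij}^2}(1-s_{ij}).
\]
This operator preserves $\R$. Indeed, for $p\ge q$,
\[
 E_{ij}(x_i^px_j^q)=\sum_{l=0}^{p-q-2}(p-q-1-l)\,x_i^{p-2-l}x_j^{q+l}
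 -q\,x_i^{p-1}x_j^{q-1}.
\]

\begin{Prop}\label{Prop:Lm}
For all $F\in\R$ and $v\in M^\lambda$,
\[
 L_mQ_T(F,v)=Q_T(\nabla^2F,v)-2(m+1)\sum_{i<j}Q_T(E_{ij}F,s_{ij}v).
\]
\end{Prop}

\begin{proof}
We use the identity
\begin{equation}\label{eq:three}
 \frac1{x_{ij}x_{il}}+\frac1{x_{ji}x_{jl}}+\frac1{x_{li}x_{lj}}=0.
\end{equation}
It first gives $\Delta L_m\Delta^{-1}=L_c+4c\sum_{i<j}x_{ij}^{-2}$. Next,
differentiating \eqref{eq:KZ} for $\psi=\psi_T$ gives
\[
 L_c\psi+2c\sum_{i<j}\frac{1-\bar s_{ij}}{x_{ij}^2}\psi
 =-c\sum_{i\ne j}\frac{1+\bar s_{ij}}{x_{ij}}\partial_i\psi
 =-c^2\sum_i\sum_{j,l\ne i}
 \frac{(1+\bar s_{ij})(1-\bar s_{il})}{x_{ij}x_{il}}\psi .
\]
The terms with $j=l$ vanish. For $j\ne l$, the numerators of the terms $(j,l)$ and
$(l,j)$ add up to $2$ minus the two $3$-cycles on $\{i,j,l\}$. This is symmetric
in $i,j,l$, so the whole sum vanishes by \eqref{eq:three}.

For $H\in\Alt(M^\lambda)$ the product rule now gives
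$L_m(\langle H,\psi\rangle/\Delta)=\langle H',\psi\rangle/\Delta$, where
\[
 H'=\nabla^2H-2c\sum_{i<j}\Bigl(\frac{\bar s_{ij}(\partial_i-\partial_j)H}{x_{ij}}
 -\frac{(1+\bar s_{ij})H}{x_{ij}^2}\Bigr).
\]
Exchanging the variables $x_i$ and $x_j$ turns $H$ into $-\bar s_{ij}H$. Hence
$H'=(\nabla^2-2c\sum_{i<j}E_{ij}\otimes s_{ij})H$. This operator commutes with
$S_n$, and we apply it to $H=H(F,v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Lm}]
The $Q_T(F,v)$ span $\gamma_T\qss$, so $L_m$ preserves this space by
Proposition~\ref{Prop:Lm}. Let $U$ be its subspace of translation invariant
elements, and put $y=e_1/n$. Expanding in $y$ and the differences $x_{ij}$ shows
that $\gamma_T\qss=\bigoplus_{j\ge0}y^jU$. We have $L_mU\subset U$ and
\[
 L_m(y^ju)=\tfrac1n\,j(j-1)\,y^{j-2}u+y^jL_mu\qquad(u\in U).
\]
Write the column vector $(Q_T^{S,m})_S$ as $\sum_jy^j{\bf u}_j$, and the unknown
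vector $(\widetilde Q_T^{S,m})_S$ as $\sum_jy^j\tilde{\bf u}_j$. The conditions of
the theorem say that $\tilde{\bf u}_0={\bf u}_0$, $\tilde{\bf u}_1={\bf u}_1$ and
$(j+2)(j+1)\tilde{\bf u}_{j+2}=n(A-L_m)\tilde{\bf u}_j$. Their unique solution is
\begin{equation}\label{eq:correction}
 (\widetilde Q_T^{S,m})_S=\sum_{j\ge0}n^j\Bigl(
 \frac{y^{2j}}{(2j)!}(A-L_m)^j{\bf u}_0
 +\frac{y^{2j+1}}{(2j+1)!}(A-L_m)^j{\bf u}_1\Bigr).
\end{equation}
Each application of $A-L_m$ lowers the degree of every entry by two. So the sum is
finite and its entries are homogeneous. They agree with the $Q_T^{S,m}$ modulo
$e_1\gamma_T\qss$, so they form a basis by the graded Nakayama lemma.
\end{proof}

For the shape $[n-1,1]$, the operator $L_m$ acts on \eqref{eq:BM} by
$t^b\mapsto b(b-1)t^{b-2}$ \cite{BM}. If $A$ is the matrix of this action, then by
uniqueness the correction changes nothing.

\section{A Basis For Every Finite Coxeter Group}\label{Sec:Coxeter}

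We return to arbitrary $W$ and $m$, and consider functions $f=\sum_wf_w\,w$ with
values in the left regular representation $\mathbb RW$. Put
$\delta=\prod_\alpha\alpha^{c_\alpha}$ and $N=\sum_\alpha c_\alpha$, and let
\[
 \mathcal L=\nabla^2-\sum_\alpha c_\alpha\Bigl(\frac{2}{\alpha(x)}\partial_\alpha
 -\frac{(\alpha,\alpha)}{\alpha(x)^2}(1-\bar s_\alpha)\Bigr).
\]
Fix any $\xi\in V$ that lies on no reflecting hyperplane. For an irreducible
$\tau$ with character $\chi_\tau$, let
$p_\tau=\frac{\dim\tau}{|W|}\sum_w\chi_\tau(w)w$, acting on variables and values
together. Let $[f]_d$ be the part of degree $d$ of the Taylor series of $f$ at
$0$. We define
\begin{equation}\label{eq:Psi}
 \Phi=\bigl(\mathcal L-(\xi,\xi)\bigr)^N\bigl(\delta(x)^2e^{(x,\xi)}\cdot1\bigr),
 \qquad
 \Psi=\sum_w\Psi_w\,w=\sum_{\tau}[p_\tau\Phi]_{d(\tau)},
\end{equation}
where $1$ is the identity of $W$ and $\tau$ runs over the irreducible modules. We
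will show that $\Psi$ generates $K(\mathbb RW)$.

For $\eta\in V$ define an operator $D_\eta$ by
\[
 (D_\eta f)_w=\partial_{w\eta}f_w
 -\sum_\alpha c_\alpha\frac{(\alpha,w\eta)}{\alpha(x)}(f_w-f_{s_\alpha w}).
\]
These operators commute with $W$, and their common kernel is $K(\mathbb RW)$. In
terms of the functions $g_w(x)=f_w(wx)$, they are the Dunkl operators with
parameters $-c_\alpha$ for the action $(u*g)_w(x)=g_{wu}(u^{-1}x)$ of $W$. Dunkl's
formula \cite{Du} for the sum of their squares over an orthonormal basis of $V$
then reads $\sum_iD_{\eta_i}^2=\mathcal L$.

Let $\mathcal E$ be the space of functions $f=G(x)e^{(x,\xi)}$, with
$G\in\R\otimes\mathbb RW$, such that $(1-s_\alpha)f$ vanishes to order at least
$2c_\alpha$ on $\alpha=0$ for every $\alpha$.

\begin{Lem}\label{Lem:E}
The operators $D_\eta$, and hence $\mathcal L$, preserve $\mathcal E$. If
$Ge^{(x,\xi)}$ is a nonzero element of $\mathcal E$, then $\deg G\ge N$.
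\end{Lem}

\begin{proof}
Let $f=Ge^{(x,\xi)}\in\mathcal E$. Fix $\alpha$, and write $s=s_\alpha$ and
$c=c_\alpha$. On $\alpha=0$ we have $(1-\bar s)f=(1-s)f=0$. As this holds for every
$\alpha$, $D_\eta f$ is a polynomial times $e^{(x,\xi)}$. Write
$(1-s)f=\alpha^{2c}Z$. Then $sZ=-Z$, so $Z_w+Z_{sw}$ vanishes on $\alpha=0$. Near a
generic point of this hyperplane, the $w$-component of
$(1-s)D_\eta f=D_\eta(\alpha^{2c}Z)$ is
\[
 c\,(\alpha,w\eta)\,\alpha^{2c-1}(Z_w+Z_{sw})+O(\alpha^{2c})=O(\alpha^{2c}).
\]
So $D_\eta f\in\mathcal E$.

Now write $x=y+u\alpha$ with $y\perp\alpha$, and put $G=\sum_kG_k(y)u^k$ and
$b=(\alpha,\xi)\ne0$. The condition on $f$ is
\[
 \sum_k\bigl(G_k\,u^ke^{bu}-(-1)^k\bar sG_k\,u^ke^{-bu}\bigr)=O(u^{2c}).
\]
The functions $u^ke^{\pm bu}$ with $k<c$ are a basis of solutions of
$(\partial_u^2-b^2)^ch=0$, so their Taylor polynomials of degree $2c-1$ are
independent. Hence each $G_k$ with $k<c$ is a linear combination, with constant
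coefficients, of the $G_l$ and $\bar sG_l$ with $l\ge c$. It follows that
$\deg(G_ku^k)<\deg G$ for $k<c$. So the top homogeneous part of $G$ is divisible
by $\alpha^c$. This holds for all $\alpha$, and therefore $\deg G\ge\deg\delta=N$.
\end{proof}

\begin{Prop}\label{Prop:Psi}
The $W$-module $K(\mathbb RW)$ is the regular representation, and $\Psi$
generates it.
\end{Prop}

\begin{proof}
The function $\delta^2e^{(x,\xi)}\cdot1$ lies in $\mathcal E$, so $\Phi$ does too.
Write $\Phi=Ge^{(x,\xi)}$. We have
\[
 e^{-(x,\xi)}\bigl(\mathcal L-(\xi,\xi)\bigr)e^{(x,\xi)}
 =2\,\delta\,\partial_\xi\,\delta^{-1}+\mathcal L,
\]
and the two operators on the right have degrees $-1$ and $-2$. So $G$ has degree
$N$, with top part $2^NN!\,\delta(\xi)\delta(x)\cdot1\ne0$. The $w$-component of
$e^{-(x,\xi)}(D_\eta-(\eta,\xi))\Phi$ is $(w\eta-\eta,\xi)$ times the $w$-component
of $G$, plus terms of degree less than $N$. This has degree less than $N$, both
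for $w=1$ and for $w\ne1$. By Lemma~\ref{Lem:E},
\begin{equation}\label{eq:eigen}
 D_\eta\Phi=(\eta,\xi)\Phi\qquad(\eta\in V).
\end{equation}

The functions $w\Phi$ involve distinct exponentials, so they span a copy $U$ of
the regular representation. Every element of $U$ satisfies \eqref{eq:eigen}. Since
$D_\eta$ has degree $-1$, the lowest homogeneous part of each nonzero element of
$U$ lies in $K(\mathbb RW)$. These lowest parts span the associated graded module
of $U$, which is isomorphic to $U$. As $\dim K(\mathbb RW)=|W|$, we conclude that
$K(\mathbb RW)$ is the regular representation.

Now $K(\mathbb RW)\cong\bigoplus_\tau K(\tau)^{\oplus\dim\tau}$, and its algebra of
$W$-endomorphisms has dimension $|W|=\sum_\tau(\dim\tau)^2$. This forces every
$K(\tau)$ to be irreducible. By Lemma~\ref{Lem:Local}(3), $d(K(\tau))=d(\tau)$. So
for each irreducible $\tau$, the isotypic component $p_\tau K(\mathbb RW)$ is
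homogeneous of degree $d(\tau)$. The lowest part of a nonzero $f\in p_\tau U$ lies
in that component, and must therefore be $[f]_{d(\tau)}$. Thus
$f\mapsto\sum_\tau[p_\tau f]_{d(\tau)}$ is an injective $W$-map from $U$ to
$K(\mathbb RW)$, hence an isomorphism. It sends the generator $\Phi$ to $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Coxeter}]
The map $\Theta$ is the composite
\[
 \R\longrightarrow\Alt(\mathbb RW)\longrightarrow
 \Hom_W(K(\mathbb RW),\qss)\longrightarrow\qss .
\]
The first arrow is $F\mapsto\sum_w\sgn(w)\,wF\otimes w$, whose inverse takes the
coefficient of $1$. The second is the isomorphism of Proposition~\ref{Prop:Char}.
The third is evaluation at $\Psi$, which is an isomorphism by
Proposition~\ref{Prop:Psi}. All three are $\Lambda$-linear.
\end{proof}

For a specific basis, recall that the iterated divided differences
$\partial_w\Delta$, for $w\in W$, form a $\Lambda$-basis of $\R$ \cite{Hi}. Hence
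the $\Theta(\partial_w\Delta)$ form a $\Lambda$-basis of $\qss$.

One can also get a homogeneous basis. If $F$ is homogeneous and lies in the
isotypic component $\tau$, then $\sum_w\sgn(w)\,wF\otimes w$ takes values in the
component $\tau\otimes\sgn$ of $\mathbb RW$. So $\Theta(F)$ is homogeneous of degree
$\deg F+d(\tau\otimes\sgn)-\deg\Delta$. It is therefore enough to apply $\Theta$ to
a basis of the ordinary harmonic polynomials made of such elements.

\section{Conclusions and Open Problems}

We have written down a basis of the quasiinvariants for every finite Coxeter group
and every multiplicity function. For $S_n$ it consists of integrals extending
those of \cite{BM,Ts}. For the other groups our formula is differential, and it
would be good to have integrals in types $B$ and $D$ too. The quasiinvariants of
complex reflection groups \cite{BC} are not covered, since \eqref{eq:Psi} uses an
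invariant quadratic form.

Theorem~\ref{Thm:Lm} concerns $L_m$ alone. We do not know whether there is always
a homogeneous basis whose span is preserved by all the Calogero--Moser integrals.
The obvious candidate is their common kernel, the $n!$-dimensional space of
$m$-harmonic polynomials \cite{FeV}. It fails in type $B_6$ \cite{EG}, and it
fails for $S_n$ as well. Take $n=5$, $m=2$ and $\lambda=[3,2]$. Let $u$ be the
element of least degree in our basis of $\gamma_T\qss$, so that $\deg u=18$, and
let $q=\sum_i(x_i-e_1/5)^2$. The integrals preserve $\gamma_T\qss$ and lower the
degree by their order. So all of them kill $u$, and those of order at least three
kill $qu$. The polynomial $qu$ is translation invariant, and
$L_2(qu)=(8-80+4\cdot18)\,u=0$. Thus $qu$ is $m$-harmonic, although it lies in
$\langle e_1,\dots,e_5\rangle$.

\end{document}
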